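\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\Pol}{\mathcal{P}}
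\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}

\title{Classification of non-rigid curves for cone structures of equation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The solution space of a scalar ordinary differential equation of order $n$ carries a field of projective curves, called its cone structure. Frelik and Kry\'nski showed that the structure is flat whenever all these curves are equivalent to one generic curve, and posed the problem of describing the exceptional curves. We solve this problem for every $n\geq 16$. A curve is exceptional if and only if it is dual to a trajectory of a linear control system with one input, or comes from an orbit of one of four series of Lie groups acting on plane curves. For every $n\geq 4$ we prove that, outside the first class, the structures depend on finitely many constants. We also give an application to linearly normal algebraic curves.
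\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results.}
The solutions of a scalar ordinary differential equation (ODE) of order $n$ form an $n$-dimensional manifold $M$. A tangent vector to $M$ is a solution of the linearized equation, and the tangent vectors that have a zero of order $n-1$ sweep out a curve $\CC_x\subset\PP T_xM$. Fields of curves obtained in this way are called \emph{cone structures of equation type}. Such a structure is \emph{isotrivial}, modeled on $\CC_0\subset\PP^{n-1}$, when every $\CC_x$ is projectively equivalent to $\CC_0$. It is \emph{flat} when it is translation invariant in some local coordinates, that is, when the equation is contact equivalent to a linear one.

Call $\CC_0$ \emph{rigid} if all isotrivial structures of equation type modeled on it are flat. Frelik and Kry\'nski proved that for $n\geq4$ a generic curve is rigid, and left the characterization of the other curves as an open problem \cite[Theorem 3.1 and Remark 1]{FK}. We solve it for $n\geq16$.

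We work locally and in the holomorphic category. All curves are non-degenerate, i.e., not contained in a hyperplane. We record $\CC_0$ by the $n$-dimensional space $V$ of functions of one variable spanned by the homogeneous coordinates of the dual curve. For the curve $\CC_x$ of an ODE, this is the solution space of the linearization. The space $V$ is defined up to \emph{equivalence}, meaning a change of the variable and multiplication by a function. We write $\Pol_k$ for the polynomials of degree less than $k$.

\begin{definition}\label{def:types}
The curve $\CC_0$, or the space $V$, is of \emph{type I} if up to equivalence
\[
\dim(V+V')=n+1,\qquad\text{where } V'=\{u'\mid u\in V\}.
\]
It is of \emph{type II} if up to equivalence $V=\{u\mid u^{(k)}\in W\}$, where, for some function $g(t)$ and constants $\kappa,\kappa_1$, the space $W$ is spanned by one of the following lists:
\begin{enumerate}
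\item[(a)] $g',\quad tg'+\kappa g+\kappa_1$;
\item[(b)] $g,\quad g',\quad tg'$;
\item[(c)] $g',\quad 2tg'+(k+1)g,\quad t^2g'+(k+1)tg$;
\item[(d)] $g,\quad g',\quad tg',\quad t^2g'+(k+1)tg$.
\end{enumerate}
\end{definition}

Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $n\geq16$. A curve $\CC_0\subset\PP^{n-1}$ is the model of a non-flat isotrivial cone structure of equation type if and only if it is of type I or of type II.
\end{theorem}

Type I means that the dual curve lifts to a trajectory of a linear control system $\psi'=B\psi+w(t)b$ whose single input $w$ does not lie in $V$. An example is $V=\langle f,f',\ldots,f^{(n-1)}\rangle$ for a general function $f$. The spaces of type II are tangent spaces to orbits of plane curves under four of Lie's series of transformation groups. Thus the non-rigid curves depend on one function of one variable, while all curves depend on $n-2$ such functions.

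In lower dimensions we prove a partial result. Let $\Xi$ be the solution space of the linear system that \cite{FK} imposes on the structure functions of an adapted frame, see \eqref{eq:Xi}. It always has dimension at least $n$.

\begin{theorem}\label{thm:all}
Let $n\geq4$.
\begin{enumerate}
\item Curves of type I are not rigid.
\item If $\CC_0$ is not of type I, then the germs of structures of equation type modeled on $\CC_0$ are determined by finitely many constants. If there are non-flat ones, then one of them has a solvable algebra of symmetries of dimension at least $n-4$.
\item If $\CC_0$ is neither rigid nor of type I and $\dim\Xi=n+1$, then it is the model of a non-flat locally homogeneous structure of equation type.
\end{enumerate}
\end{theorem}

For algebraic curves the main theorem takes a simple form.

\begin{corollary}\label{cor:alg}
Let $\CC_0$ be dual to a smooth linearly normal curve of genus $\gamma$ and degree $d\geq\max(2\gamma+9,\gamma+15)$. Then $\CC_0$ is rigid if and only if $\gamma\geq2$.
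\end{corollary}

We do not obtain a complete list for $4\leq n\leq15$, and we do not treat the ruled surfaces that are also studied in \cite{FK}.

\subsection{Background and motivation.}
The question of which isotrivial cone structures are flat comes from the theory of varieties of minimal rational tangents. Hwang \cite{H} approached it through the structure functions of an adapted coframe. This method was developed by Fu and Hwang \cite{FH} for complete intersections, and by Hwang and Li \cite{HL} and Liu \cite{Liu} for homogeneous models. As in \cite{FK}, the key step is to show that a linear system for the torsion has only trivial solutions. When the system has other solutions, non-linear compatibility conditions intervene, and the linear system alone does not decide whether a non-flat structure exists.

In the geometry of ODEs, the classical non-rigid curve is the rational normal curve. It leads to $\mathrm{GL}(2)$-structures and to equations with vanishing generalized Wilczynski invariants \cite{B1,D,DT}. The Cayley cubic plays a similar role for pairs of second-order equations \cite{KM}. Theorem \ref{thm:main} lists all linear equations of order $n\geq16$ that occur as the linearization of a non-linearizable equation along every solution.

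Our proof does not solve the linear system. Curves of type I are exactly those for which the problem has complex characteristics. For any other curve the germs of structures form an affine cone, on which the classifying Lie algebroid of Cartan's method acts \cite{B2,FS}. We pass to a minimal invariant subcone and projectivize it. On the resulting compact space, Bott's vanishing argument \cite{Bo} forces the structures to have many symmetries, so that Lie's classification of contact Lie algebras applies. Compactness then allows us to determine the curve. The examples of type I, and the use of a self-adjoint endomorphism in Section \ref{sec:proof}, are modeled on the classical theory of submanifolds with degenerate Gauss maps \cite{AG}.

\section{Preliminaries}

\subsection{Curves and spaces of functions.}
Let $I$ be a disc with coordinate $\lambda$, which we shrink whenever convenient. Let $V$ be an $n$-dimensional space of holomorphic functions on $I$ with nowhere vanishing Wronskian, $n\geq4$. Denote by $V_j(\lambda)$ the subspace of functions vanishing to order at least $j$ at $\lambda$. It has codimension $j$ for $j\le n$. The model curve is
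\[
\CC_0=\{V_{n-1}(\lambda)\mid\lambda\in I\}\subset\PP V,
\]
the spaces $V_j(\lambda)$ form its osculating flag, and the evaluation functionals $\psi(\lambda)\in V^*$ describe the dual curve.

Let $\DD$ be the space of operators $a+b\partial_\lambda$ with meromorphic coefficients. We call $b\partial_\lambda$ the symbol. Put
\[
\fg=\{D\in\DD\mid DV\subset V\}.
\]
An endomorphism $B$ of $V$ is tangent to the dual curve exactly when $\psi\circ B\in\langle\psi,\psi'\rangle$. Hence $\fg$ is the algebra of linear symmetries of the cone over $\CC_0$. A space of functions is called \emph{polynomial} if it is equivalent to some $\Pol_k$. The operators that preserve $\Pol_k$, $k\geq 2$, form a copy of $\gl_2$.

\begin{lemma}\label{lem:elem}
Let $W$ be a space of functions of dimension $k\geq2$.
\begin{enumerate}
\item An element of $\DD$ is determined by its values on two independent functions.
\item If $\zeta$ is a non-constant function and $\dim(W+\zeta W)\leq k+1$, then $W=\mu\Pol_k(\zeta)$ for some function $\mu$.
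\item If a non-zero $D\in\DD$ preserves $W$ and is nilpotent on it, then $W$ is polynomial. If $W$ is not polynomial, then the operators preserving $W$ form an abelian algebra of dimension at most $2$.
\item $V$ is of type I if and only if some $D\in\DD\setminus\fg$ maps a hyperplane of $V$ into $V$. Polynomial spaces are of type I.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Cramer's rule. In (2), the dimension of $\{w\mid w,\zeta w,\ldots,\zeta^jw\in W\}$ drops by at most one when $j$ increases by one, so this space contains some $\mu\neq0$ for $j=k-1$.

An operator with non-zero symbol is equivalent to $\partial_t$, and a function that preserves $W$ is constant. This gives the first claim of (3), since then $W=\ker\partial_t^k$. It also shows that the operators preserving $W$, taken modulo constants, form a Lie algebra of vector fields in one variable. If that algebra has dimension at least $2$, it contains a non-abelian two-dimensional subalgebra, and Lie's theorem provides a non-zero commutator which is nilpotent on $W$.

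In (4), if $D$ has non-zero symbol, we transform it to $\partial_t$. Otherwise $V$ is polynomial by (2), and for $V=\Pol_n$ we can use the operator $t^2\partial_t$.
\end{proof}

\subsection{Adapted coframes and structures of equation type.}
As in \cite{FK}, an isotrivial structure is given locally by an \emph{adapted coframe}. This is a $V$-valued $1$-form $\theta$ on $M$, invertible at each point, such that $\CC_x=\theta_x^{-1}(\CC_0)$. The structure is flat if it has a closed adapted coframe. In that case every adapted coframe satisfies $\dd\theta=\phi\wedge\theta$ with a $\fg$-valued form $\phi$. Here $(\phi\wedge\theta)(v,w)=\phi(v)\theta(w)-\phi(w)\theta(v)$. Put
\begin{equation}\label{eq:Xi}
\Xi=\{c\in\Lambda^2V^*\otimes V\mid\psi\wedge\psi'\wedge(\psi\circ c)=0\text{ for all }\lambda\}.
\end{equation}

\begin{proposition}\label{prop:eq}
The following conditions are equivalent.
\begin{enumerate}
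\item The structure defined by $\theta$ is of equation type.
\item $\dd\theta=c(\theta,\theta)$ for a function $c\colon M\to\Xi$.
\item Locally there are functions $\eta(x,t)$, $t(x,\lambda)$, $\mu(x,\lambda)$, with $t'\neq0$ and $\mu\neq0$, such that
\begin{equation}\label{eq:theta}
\theta=\mu\cdot(\dd\eta)\circ t.
\end{equation}
\end{enumerate}
Here $\dd$ acts on $x\in M$, and the prime denotes $\partial_\lambda$.
\end{proposition}

\begin{proof}
Consider the form $\Theta=\psi\circ\theta$ on $M\times I$. For a structure of equation type, the brackets of sections of $\ker\Theta\cap\ker\Theta'$ lie in $\ker\Theta$ \cite[Proposition 2.3]{FK}. This is (2).

If (2) holds, then the exterior derivative of $\Theta$ on $M\times I$ is non-zero and decomposable modulo $\Theta$. By Darboux's theorem, $\ker\Theta$ is pulled back from a three-dimensional contact manifold $\YY$. The discs $\{x\}\times I$ map to immersed Legendrian curves. In suitable contact coordinates $(t,y,y_1)$ these are the $1$-jets of functions $y=\eta(x,t)$, and $\Theta$ is a multiple of the contact form. This is (3).

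Finally, assume (3). Since the Wronskian of $V$ does not vanish, $\eta$ is the general solution of an ODE of order $n$, and its cones are $\theta^{-1}(\CC_0)$.
\end{proof}

Given \eqref{eq:theta}, define a $\DD$-valued $1$-form
\begin{equation}\label{eq:omega}
\omega=\alpha+\beta\partial_\lambda,\qquad\beta=\frac{\dd t}{t'},\qquad\alpha=\frac{\dd\mu-\beta\mu'}{\mu}.
\end{equation}
It depends on the contact coordinates. By the chain rule,
\begin{equation}\label{eq:dtheta}
\dd\theta=\omega\wedge\theta,\qquad\dd u=\omega u\quad\text{for }u=\mu\cdot f\circ t,
\end{equation}
where $f$ is any function of $t$ alone.

\subsection{Lie algebras of contact vector fields.}
We use the following part of Lie's classification; see \cite[Tables 1--4]{O} and also \cite{DK}.

\begin{theorem}[Lie]\label{thm:Lie}
Let $\fs$ be a Lie algebra of holomorphic contact vector fields on a connected three-dimensional contact manifold, with $10<\dim\fs<\infty$. Near a general point there are contact coordinates in which $\fs$ is the prolongation of $\fu+\fa$, where $\fu=\{f(t)\partial_y\mid f\in U_0\}$ is an abelian ideal. Either $\fa\subset\langle\partial_t,y\partial_y\rangle$, or $U_0=\Pol_k$ and $\fa$ is spanned by one of the following lists:
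\begin{enumerate}
\item[(a)] $\partial_t,\quad t\partial_t+(\kappa_2y+\kappa_3t^k)\partial_y$;
\item[(b)] $\partial_t,\quad t\partial_t,\quad y\partial_y$;
\item[(c)] $\partial_t,\quad2t\partial_t+(k-1)y\partial_y,\quad t^2\partial_t+(k-1)ty\partial_y$;
\item[(d)] the fields in \textup{(c)} together with $y\partial_y$.
\end{enumerate}
\end{theorem}

A vector field $A\partial_t+B\partial_y$ moves the graph of $\eta$ with velocity $B-A\eta'$. Differentiating these velocities $k$ times and setting $g=\eta^{(k)}$ gives the lists of Definition \ref{def:types}. So the spaces of type II are exactly the tangent spaces to the orbits of the algebras (a)--(d) on graphs.

\section{Existence of non-flat structures}

\begin{lemma}\label{lem:sym}
Let $E\colon V\to\DD$ be a non-zero linear map with $E_uv=E_vu$ for all $u,v$. Then $\dim\ker E\leq1$. If $E$ takes values in a subspace $\DD_0$ containing the constants, then $n\leq\dim\DD_0$.
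\end{lemma}

\begin{proof}
Every $E_v$ annihilates $\ker E$. So $\dim\ker E\leq1$ by Lemma \ref{lem:elem}(1), and $\ker E=0$ if the image of $E$ is all of $\DD_0$.
\end{proof}

For a flat structure we have $(\omega-\phi)\wedge\theta=0$ with $\phi$ valued in $\fg$. The lemma therefore gives a test: \emph{if at some point $\omega$ takes values in a space $\DD_0\supset\fg$ with $\dim\DD_0<n$, but not in $\fg$, then the structure is not flat.}

\begin{theorem}\label{thm:exist}
Curves of type I are non-rigid for $n\geq4$. Curves of type II are non-rigid for $n\geq6$.
\end{theorem}

\begin{proof}
Let $\dim(V+V')=n+1$. Then $K=\{u\in V\mid u'\in V\}$ is a hyperplane. Choose $f\in V\setminus K$ and any function $a(s)$ with $a(0)\neq0$. Consider the family
\[
\eta(s,u;t)=u(t+s)+\int_0^sa(\sigma)f(t+\sigma)\,\dd\sigma,\qquad u\in K.
\]
With $\lambda=t+s$ and $\mu=1$, formula \eqref{eq:theta} gives
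\[
\theta=\dd u+(u'+a(s)f)\,\dd s,\qquad\omega=-\dd s\,\partial_\lambda.
\]
This is a $V$-valued coframe near $s=0$, $u=0$. The space $\DD_0=\fg+\C\partial_\lambda$ has dimension at most $3$ if $V$ is not polynomial, and $5$ if it is. So the test applies, except to the rational normal curves with $n=4,5$. These are well known to be non-rigid \cite{B1,DT}.

Now let $V$ be of type II. We may assume that it is not polynomial. Then $V$ is the tangent space at a point $\eta_0$ to an orbit $M$ of one of the algebras (a)--(d). The corresponding local group $S$ acts on functions by affine maps. Choose a local section $M\to S$ through the identity, and let $\sigma$ be its linear part. Then $\theta=\sigma^{-1}\dd\eta$ is a $V$-valued coframe of the form \eqref{eq:theta}, and $\omega=-\sigma^{-1}\dd\sigma$ takes values in $\gl_2$.

The linear parts of the stabilizer of $\eta_0$ preserve $V$. If $\omega$ were $\fg$-valued at $\eta_0$, then $\fg$ would therefore contain $1$, $\partial_t$ and $t\partial_t$, contrary to Lemma \ref{lem:elem}(3). The test applies with $\DD_0=\gl_2+\fg$, which has dimension at most $5$.
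\end{proof}

This proves Theorem \ref{thm:all}(1) and one direction of Theorem \ref{thm:main}.

\begin{example}
Let $V=\Pol_{n-2}+\langle\eta',t\eta'\rangle$ with $n\geq16$, where $\eta$ satisfies no linear ODE with rational coefficients and right-hand side. This space is of type II, with non-flat family $y=\eta(at+b)+\Pol_{n-2}$. It is not of type I. Indeed, an operator $D$ mapping a hyperplane of $V$ into $V$ sends at least two independent polynomials to polynomials, so its coefficients are rational. Applying it to a non-polynomial element of the hyperplane gives a linear ODE for $\eta$ unless $D$ is a function. A non-constant function is excluded by Lemma \ref{lem:elem}(2).
\end{example}

\section{Structures in arbitrary dimension}

From now on, until the end of Section \ref{sec:proof}, we assume that $V$ is \emph{not of type I}. Then $\fg$ is abelian of dimension $1+\epsilon$, with $\epsilon\in\{0,1\}$. We shrink $I$ so that the symbols of non-scalar elements of $\fg$ have no zeros.

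\subsection{Finite type.}
Let $G=\C^*\times\C^\epsilon$ act on $V$ with Lie algebra $\fg$. By Lemma \ref{lem:sym}, the Spencer map
\[
\delta\colon V^*\otimes\fg\to\Lambda^2V^*\otimes V,\qquad\delta a(u,v)=a(u)v-a(v)u,
\]
is injective. The space $\Xi$ is $G$-invariant and contains the image of $\delta$. Fix a complement $\Xi_0$ of this image in $\Xi$.

Given a structure of equation type, put $P=M\times G$ and denote the form $g\theta$ on $P$ again by $\theta$. It still has the form \eqref{eq:theta}. There is a unique $\fg$-valued form $\phi$ on $P$ such that
\begin{equation}\label{eq:str}
\dd\theta=\phi\wedge\theta+c(\theta,\theta),\qquad c\colon P\to\Xi_0.
\end{equation}
The pair $(\theta,\phi)$ is a coframe on $P$. Let $X_v$, $v\in V\oplus\fg$, be the dual vector fields. Differentiating \eqref{eq:str} gives
\[
\dd\phi=\Omega(\theta,\theta)+\Lambda(\phi,\theta),
\]
where $\Lambda$ is linear in $c$; this term appears only because $\Xi_0$ need not be $G$-invariant. The structure is flat exactly when $c$ and $\Omega$ vanish. Writing $\nabla$ for the derivatives along $X_u$, $u\in V$, we have the Bianchi identities
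\begin{equation}\label{eq:Bianchi}
\nabla\wedge c+\Omega\wedge\id=Q_1(c,c),\qquad\nabla\wedge\Omega=Q_2(c,\Omega),
\end{equation}
with constant bilinear maps $Q_1,Q_2$. The other components of $\dd^2=0$ express $X_ac$ and $X_a\Omega$, $a\in\fg$, polynomially in $c$, $\nabla c$ and $\Omega$.

\begin{lemma}\label{lem:symbol}
Let $0\neq\xi\in V^*$, $c\in\Xi_0$ and $\Omega\in\Lambda^2V^*\otimes\fg$. If $\xi\wedge c+\Omega\wedge\id=0$ and $\xi\wedge\Omega=0$, then $c=0$ and $\Omega=0$.
\end{lemma}

\begin{proof}
Write $\Omega=\xi\wedge a$. Then $\xi\wedge(c+\delta a)=0$, so $c+\delta a=\xi\wedge B$ for an endomorphism $B$ of $V$. This element lies in $\Xi$, which means that $\psi\wedge\psi'\wedge\xi\wedge(\psi\circ B)=0$. Hence $B$ agrees on $\ker\xi$ with an operator $D\in\DD$. By Lemma \ref{lem:elem}(4), $D\in\fg$, and so $c+\delta a=\delta(\xi\otimes D)$. It follows that $c=0$, $a=\xi\otimes D$ and $\Omega=0$.
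\end{proof}

Let $\RR$ be the algebra generated by the components of $c$, $\Omega$ and all their iterated derivatives $\nabla^jc$, $\nabla^j\Omega$. We view these as functions on the disjoint union of the bundles $P$ of all structures modeled on $\CC_0$. All $X_v$ are derivations of $\RR$. The action of $\C^*$ grades $\RR$, so that $c$ has weight $1$, $\Omega$ has weight $2$, and $\nabla$ raises the weight by $1$.

\begin{proposition}\label{prop:fg}
The algebra $\RR$ is finitely generated.
\end{proposition}

\begin{proof}
Let $\fm$ be the ideal of elements of positive weight. For $u,v\in V$ the commutator $[X_u,X_v]$ maps $\fm$ into $\fm^2$. So $\fm/\fm^2$ is a module over the symmetric algebra of $V$, generated by the components of $c$ and $\Omega$.

If this module were infinite-dimensional, its support would contain some $\xi\neq0$ in $V^*$. There would then be a non-zero functional $\ell$ on it with $\ell(X_um)=\xi(u)\ell(m)$. By \eqref{eq:Bianchi}, the non-zero pair $(\ell(c),\ell(\Omega))$ would contradict Lemma \ref{lem:symbol}. Hence $\fm/\fm^2$ is finite-dimensional, and lifts of a homogeneous basis generate $\RR$.
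\end{proof}

Each $P$ maps to the affine cone $\operatorname{Spec}\RR$. By analyticity, the germ of $P$ at a point is determined by the image of this point, and it is flat exactly when the image is the vertex $o$. This proves the first claim of Theorem \ref{thm:all}(2).

\subsection{A minimal family of germs.}\label{sec:min}
Assume now also that $V$ is \emph{not rigid}, so that $\operatorname{Spec}\RR\neq\{o\}$. Call a subvariety invariant if all $X_v$ are tangent to it. Such a subvariety is a cone, and its irreducible components and singular locus are again invariant \cite{S}. Choose a minimal invariant subvariety of positive dimension, and remove its vertex. The result $\hat Z$ is smooth and connected.

The quotient $Z=\hat Z/\C^*$ is a projective orbifold. Functions of weight $1$ are sections of an ample line bundle $L$ on $Z$. Bundles, submanifolds and forms on $Z$ are always understood in the orbifold sense, that is, as $\C^*$-equivariant objects on $\hat Z$.

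The vector fields $X_v$ on $\hat Z$ satisfy the bracket relations dual to the structure equations, and the structure functions satisfy the Jacobi identities. Under these conditions, Cartan's third theorem \cite[Theorem 2]{B2} gives for each point of $\hat Z$ a unique germ of a manifold $P$ with a coframe satisfying the structure equations, and a map $P\to\hat Z$ through that point which intertwines the fields $X_v$. We call $P$ a \emph{realization}. By Proposition \ref{prop:eq}, it comes from a non-flat structure of equation type modeled on $\CC_0$. Objects built canonically from the coframe are pulled back from $\hat Z$, and we pass freely between $Z$ and its realizations.

The tangent bundle of $P/\C^*$ is the pull-back of the Lie algebroid
\[
\AAA=(V\otimes L^{-1})\oplus\OO^\epsilon
\]
over $Z$. The form $\theta$ is the projection to the first summand, and the differential of $P/\C^*\to Z$ is the anchor $\rho\colon\AAA\to TZ$. Minimality and Chow's theorem give the following principle.
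\begin{itemize}
\item[(M)] A closed analytic subset of $Z$ which is a union of leaves of $\rho$ is either empty or equal to $Z$.
\end{itemize}
In particular $\FF=\rho(\AAA)$ has constant rank $p$, and every leaf is Zariski dense. If $p=0$, then $Z$ is a point.

The kernel $\fs=\ker\rho$ is a bundle of Lie algebras. Its fibre is identified, by evaluation at a point, with the algebra of all vector fields on the realization that preserve $(\theta,\phi)$; see \cite{FS}. This is the symmetry algebra of the cone structure, and it acts faithfully on $\YY$ by contact vector fields. For $Y_1,Y_2\in\fs$, the invariance of $\theta$ gives
\begin{equation}\label{eq:bracket}
\dd\theta(Y_1,Y_2)=\theta([Y_1,Y_2]).
\end{equation}

We shall use two sources of constraints. The first is elementary.
\begin{itemize}
\item[(P)] If $F\subset V\otimes L^{-1}$ is a subbundle of rank $j$, then $\det F^*\otimes L^{-j}$ is globally generated.
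\end{itemize}
The second is a relative version of Bott's vanishing theorem \cite{Bo}.

\begin{lemma}\label{lem:Bott}
Let $\Delta\subset Z\times I$ be a connected closed submanifold which maps onto $I$, and let $\GG\subset T\Delta$ be a holomorphic subbundle. Suppose that a line bundle on $\Delta$ is ample on the fibres of $\Delta\to I$ and has a holomorphic connection along $\GG$. Then $\rk\GG\leq1$.
\end{lemma}

\begin{proof}
Extend the connection to a smooth connection of type $(1,0)$. Its curvature has no $(0,2)$-part, and its $(1,1)$-part lies in the ideal generated by the annihilator of $\GG$ in the holomorphic cotangent bundle. Let $d=\dim\Delta-1$. If $\rk\GG\geq2$, then this annihilator has rank less than $d$, so the $d$-th power of the $(1,1)$-part vanishes. The integral of $c_1^d$ over a smooth fibre is then zero, which contradicts ampleness.
\end{proof}

\subsection{Symmetries.}
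The next proposition completes the proof of Theorem \ref{thm:all}(2).

\begin{proposition}\label{prop:sym}
Some fibre of $\fs$ contains a solvable subalgebra of dimension at least $n-4$.
\end{proposition}

\begin{proof}
For a realization, send a point of $(P/\C^*)\times I$ to the tangent line of the corresponding Legendrian curve in $\YY$. This is a submersion to the four-dimensional space $J^2$ of $2$-jets. Its vertical bundle has rank $n+\epsilon-3$. It descends to a Lie algebroid $\BB$ over $Z\times I$. The kernel $\fj$ of the anchor of $\BB$ consists of the symmetries that fix the $2$-jet.

The map $\theta\colon\fj\to V\otimes L^{-1}$ is injective. Indeed, a non-zero symmetry killed by $\theta$ at a point acts on the corresponding curve as a non-scalar element of $\fg$, so it moves the point $\lambda$.

Among the irreducible closed analytic subsets of $Z\times I$ that are $\BB$-invariant and map onto $I$, choose one, $\Delta$, of least dimension. We allow $I$ to be shrunk in this choice. Invariant subsets of smaller dimension then have discrete images in $I$. After shrinking $I$ again, we may assume that $\Delta$ is smooth and connected, and that the anchor of $\BB$ has constant rank on $\Delta$. Let $\GG\subset T\Delta$ be its image. We shall show that $\rk\GG\leq1$, so that $\dim\fj\geq n-4$.

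Let $\NN$ be the quotient of $T\YY$ by the contact distribution, and let $\EE$ be the tangent line of the curve. On $\Delta$ we have $\NN\cong L^{-1}$ and $\EE\cong TI$. On a realization, the bundles $\NN$, $\EE$ and $\det\fj$ depend only on the point of $J^2$. So they have natural holomorphic connections along $\BB$. The algebra $\fj$ acts on them by characters $\nu$, $\tau$ and $\tr\ad$, respectively. If $\fj$ acts trivially on a tensor product of their powers, then the connection on this product descends to a connection along $\GG$.

The algebra $\fj$ acts on the tangent space of $\YY$ by triangular matrices with weights $\tau$, $\nu-\tau$, $\nu$. The kernel of this action is a finite-dimensional algebra of vector fields vanishing to second order, hence is nilpotent. So $\fj$ is solvable.

If $\nu$ vanishes identically on $\Delta$, apply Lemma \ref{lem:Bott} to $\NN^{-1}$. Otherwise take a point of $\Delta$ where $\nu\neq0$. Identify contact vector fields with sections of $\NN$, and filter them by the order of vanishing at the fixed point. The weights of $\fj$ on the graded pieces are
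\[
\nu-a_1\tau-a_2(\nu-\tau)-a_3\nu,\qquad a_1,a_2,a_3\in\mathbb Z_{\geq0}.
\]
The trace of the adjoint action on $\fj$ equals its trace on the ideal $\ker\nu$, which is a sum of $\dim\fj-1$ such weights. Hence
\[
\tr\ad=i\nu+j\tau\qquad\text{for some integers }i\leq\dim\fj-1\text{ and }j.
\]
For each pair $(i,j)$ this is a closed analytic condition. There are countably many pairs, so one of them works on all of $\Delta$. Then $\fj$ acts trivially on
\[
\NN^i\otimes\EE^j\otimes\det\fj^*\cong L^{\dim\fj-i}\otimes\bigl(\det\fj^*\otimes L^{-\dim\fj}\bigr).
\]
By (P) this bundle is ample on the fibres, and Lemma \ref{lem:Bott} applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}\textup{(3)}]
The assumption gives $\fg=\C$ and $\Xi_0=\C c_0$. So $c=sc_0$ for a section $s$ of $L$. If $Z$ is a point, its realization is locally homogeneous. Suppose that $\dim Z>0$, and take a realization at a zero of $s$.

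The map $\Omega\mapsto\Omega\wedge\id$ is injective for scalar $2$-forms on any space of dimension at least $3$. Since the realization is not flat, \eqref{eq:Bianchi} shows that $s$ is not identically zero on it. Near a general point of the zero hypersurface write $s=\zeta^m$ with $\dd\zeta\neq0$. The hypersurface is $\C^*$-invariant, so $\xi=\nabla\zeta\neq0$ on it. By \eqref{eq:Bianchi}, $\Omega=\zeta^{m-1}\Omega_1$ with $\Omega_1$ holomorphic, and
\[
m\,\xi\wedge c_0+\Omega_1\wedge\id=0\qquad\text{where }\zeta=0.
\]
Restricting to $\ker\xi$ gives $\xi\wedge\Omega_1=0$. This contradicts Lemma \ref{lem:symbol}.
\end{proof}

\section{Rigidity in dimensions $n\geq16$}

The remaining direction of Theorem \ref{thm:main} is the following statement.

\begin{theorem}\label{thm:nec}
Let $n\geq16$. A non-rigid curve which is not of type I is of type II.
\end{theorem}

We keep the notation of Section \ref{sec:min}.

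\subsection{The abelian ideal.}
By Proposition \ref{prop:sym} we have $\dim\fs\geq12$, so Theorem \ref{thm:Lie} applies to every realization. A symmetry outside $\fu$ acts on $\fu$ by a non-zero first-order operator, whose kernel has dimension at most $1$. So an abelian subalgebra not contained in $\fu$ has dimension at most $3$, and $\fu$ is the unique abelian subalgebra of maximal dimension. By (M), this dimension $k$ is constant on $Z$. The subspaces $\fu$ form a closed subvariety of a Grassmann bundle which maps bijectively to the base, so $\fu\subset\fs$ is a holomorphic subbundle.

A solvable subalgebra of $\fs/\fu$ has dimension at most $3$. Therefore
\begin{equation}\label{eq:k}
k\geq n-7,\qquad\text{and so}\qquad2(k-1)>n-1.
\end{equation}

Let $\fk\subset\fs$ consist of the elements that act on $\fu$ by scalars, and put $\fh=\fs/\fk$. These bundles also have constant rank. Either $\fk=\fu$, or $\fk/\fu$ is a trivial line bundle, spanned by $y\partial_y$. The algebra $\fh$ is zero, one-dimensional, a Borel subalgebra of $\sll_2$, or $\sll_2$. In the last two cases $U_0$ is polynomial.

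The map $\theta$ is injective on $\fk$ at every point. Indeed, if $Y\in\fk$ equals $X_a$ at a point, with $a\in\fg$, then by \eqref{eq:bracket} the operator $a$ acts on $\theta(\fu)$ by a scalar. So $a$ is a scalar. Since $\C^*$ acts locally freely on $\hat Z$, we get $a=0$. We thus have holomorphic families of subspaces
\[
U_z=\theta(\fu_z)\subset K_z=\theta(\fk_z)\subset V,\qquad z\in Z.
\]
The spaces $U_z$ along a leaf are all equivalent to $U_0$.

Let $\omega$ be the form \eqref{eq:omega} in Lie's coordinates. For $Y\in\fu$ we have $\theta(Y)=\mu\cdot f\circ t$. By \eqref{eq:dtheta} and the invariance of $\theta$,
\begin{equation}\label{eq:omegaU}
\omega(v)\theta(Y)=v(\theta(Y))=\dd\theta(v,Y),\qquad Y\in\fu.
\end{equation}
By Cramer's rule, this defines $\omega$ as a meromorphic object on $\hat Z\times I$, with no polar divisor of the form $\hat Z'\times I$. By continuity, the identity $\dd\theta=\omega\wedge\theta$ holds at every point of $\hat Z$.

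It follows from \eqref{eq:bracket} and \eqref{eq:omegaU} that for $Y\in\fs$ the operator $\omega(Y)$ acts on $U_z$ as $\ad Y$. In particular it is a scalar for $Y\in\fk$. Put $D_v=\omega(X_v)$. Then $D_a=a$ for $a\in\fg$, and
\begin{equation}\label{eq:D}
D_uv-D_vu\in V\qquad\text{for }u,v\in V.
\end{equation}

\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item All operators $D_v$ map $K_z$ into $V$. The map $V\to\DD/\fg$, $v\mapsto D_v$, has rank different from $1$ at every point.
\item If $\omega$ preserves a fixed subspace $W\subset V$ on an open set of a realization, then $\dim W\leq k$.
\item $\dim V/K_z\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of the map in (1) contains $K_z$, and by \eqref{eq:D} every $D_v$ sends this kernel into $V$. If the kernel were a hyperplane, $V$ would be of type I.

In (2), equation \eqref{eq:dtheta} shows that $W=\mu\cdot W_0\circ t$ for a space $W_0$ independent of the point. The translations $\eta\mapsto\eta+f$, $f\in W_0$, are then tangent to the family of solutions. They form an abelian algebra of symmetries, so $\dim W\leq k$.

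If (3) failed, then $\omega$ would be $\fg$-valued by (1). The argument for (2), with $W=V$, would show that the equation is linear. But realizations are not flat.
\end{proof}

\subsection{Consequences of compactness.}

\begin{lemma}\label{lem:local}
Let $(z,q)$ be a general point of an irreducible divisor in $Z\times I$ which is not of the form $Z'\times I$. On the realization, near this point, we have
\[
\theta(Y)=u_0\,f_Y(t)\qquad\text{for all }Y\in\fu,
\]
where $u_0=\theta(Y_0)$ for some $Y_0\in\fu$, the functions $t$ and $f_Y$ are holomorphic, and $t'\neq0$. Consequently the symbol $\beta$ of $\omega$ is holomorphic on $Z\times I$.
\end{lemma}

\begin{proof}
Near a general point of a divisor, the ideal generated by the functions $\theta(Y)$ is generated by one of them, $u_0$. The ratios $\theta(Y)/u_0$ are holomorphic, and their differentials are pairwise proportional. By the factorization theorem of Mattei and Moussu \cite{MM}, germs with this property are holomorphic functions of a single holomorphic germ $t$.

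If $t'$ vanished at $(z,q)$, then the $k$ distinct orders of vanishing at $q$ of elements of $U_z$ would be congruent modulo some $m\geq2$. The largest would be at least $2(k-1)$. By \eqref{eq:k}, this is impossible in $V$. So $t'\neq0$.

By \eqref{eq:omegaU}, $\omega$ is given by \eqref{eq:omega} with this $t$ and with $\mu=u_0$. Hence $\beta$ has no pole along any divisor.
\end{proof}

\begin{lemma}\label{lem:Borel}
If $p>0$ and $\fk=\fu$, then $\fh$ is a Borel subalgebra of $\sll_2$.
\end{lemma}

\begin{proof}
The bundle $\det\fu^*$ is ample by (P). It has a natural connection along $\AAA$, on which $\fs$ acts through the character $\chi(Y)=\tr(\ad Y|_\fu)$. This connection cannot induce a connection along $\FF$, by Lemma \ref{lem:Bott} for $\Delta=Z\times I$ and $\GG=\FF\oplus TI$. So $\chi$ is not identically zero, and by (M) it is nowhere zero. This excludes $\fh=0$ and $\fh=\sll_2$.

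Suppose that $\dim\fh=1$, and let $h$ be the section of $\fh$ with $\chi(h)=1$. Then $\beta(h)$ is a non-zero holomorphic function on $Z\times I$, so it depends only on $\lambda$. Choose $\lambda_0$ at which it does not vanish. The kernel of $\beta(\cdot)(\lambda_0)$ in $\AAA$ maps onto $\FF$ with kernel $\fu$, and $\fu$ acts trivially on $\det\fu^*$. So we again get a connection along $\FF$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:base}
Suppose that $p>0$ and $\fk\neq\fu$, and let $Y$ be the section of $\fk/\fu$ with $\omega(Y)=1$.
\begin{enumerate}
\item The map $z\mapsto U_z$ is not constant.
\item Let $\Delta\subset Z\times I$ be an irreducible divisor, mapping onto $I$, such that for $(z,q)\in\Delta$ all elements of $U_z$ vanish at $q$. Then $\dim Z=1$, and at a general point of $\Delta$ the function $\theta(Y)$ vanishes to a lower order than all elements of $U_z$.
\end{enumerate}
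\end{lemma}

\begin{proof}
If $U_z=U$ were constant, then $\theta(Y)$ would be a non-zero section of $(V/U)\otimes L^{-1}$. This is impossible since $\dim Z>0$.

For (2), use the notation of Lemma \ref{lem:local} at a general point of $\Delta$, and put $\hat\eta=\theta(Y)/u_0$. The identities $\dd(\theta(Y))=-\iota_Y\dd\theta$ and $\dd\theta=\omega\wedge\theta$ give
\[
\theta=\omega\,\theta(Y)-\dd(\theta(Y))=u_0\,(\beta\hat\eta'-\dd\hat\eta).
\]
If $\hat\eta$ were holomorphic, then all values of $\theta$, that is, all elements of $V$, would vanish at $q$. So $\hat\eta$ has a pole.

Let $e$ be the order of $u_0$ along $\Delta$. We have shown that $\theta(Y)$ defines a non-zero section of $(V/V_e(\lambda))\otimes L^{-1}$ over $\Delta$. The fibres of $\Delta\to I$ are compact and of pure dimension $\dim Z-1$. Since $L$ is ample, this dimension is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nec}.}\label{sec:proof}
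Suppose first that $p=0$. Then $V=\theta(\fs)$. If $\fa\subset\langle\partial_t,y\partial_y\rangle$ in Theorem \ref{thm:Lie}, then $\dim V/K_z\leq1$, contrary to Lemma \ref{lem:rank}. So $V$ is tangent to an orbit of one of the algebras (a)--(d), and is of type II.

Assume from now on that $p>0$. The condition that $U_z$ is polynomial is closed, being the vanishing of the Wilczynski invariants. By (M), it holds either for all $z$ or for none.

Suppose that it holds. Then $U_z=\mu\Pol_k(\zeta)$ for a meromorphic function $\zeta$ on $I$. Counting orders of vanishing as in Lemma \ref{lem:local}, we see that $\zeta\colon I\to\PP^1$ has no critical points. So its Schwarzian derivative is holomorphic in $\lambda$ for each $z$. The Schwarzian is a rational expression in the derivatives of a basis of $U_z$, with a power of the Wronskian as denominator. It is therefore holomorphic on $Z\times I$, hence independent of $z$. After a change of the parameter we have
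\[
U_z=\mu_z\Pol_k(\lambda),
\]
where the line $\C\mu_z$ depends holomorphically on $z$. We now consider four cases.

\medskip
\emph{Case 1: $U_z$ is polynomial and not constant.} We show that this does not occur. Normalize $\mu_{z_0}=1$ at one point. Since $2k>n$, each $\mu_z\Pol_k$ meets $\Pol_k$ non-trivially, so all $\mu_z$ are rational functions. Let $F$ be their span, so that $F\Pol_k\subset V$. After multiplying $V$ by a rational function, $F$ consists of polynomials without a common zero. Let $d\geq1$ be their maximal degree.

Two general elements $\mu_1,\mu_2\in F$ are coprime of degree $d$. The spaces $\mu_1\Pol_k$ and $\mu_2\Pol_k$ meet non-trivially, so $d<k$. Their sum then has dimension $k+d$, and hence
\[
U_z\subset\Pol_{k+d}\subset V.
\]

Take $z$ general. Then $\mu_z$ has degree $d$, its distinct zeros $q_i$ have locally constant multiplicities, and no rational function in $V$ has a pole at any $q_i$. Along a realization, the polynomials $\theta(Y)/\mu_z$, $Y\in\fu$, change by the action of $\mathrm{GL}(2)$ on $\Pol_k$. Thus $\omega-\dd\mu_z/\mu_z$ takes values in $\mu_z\,\gl_2\,\mu_z^{-1}$.

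It follows that $D_v$ is the sum of an operator preserving $\Pol_{k+d}$ and a rational function with at most simple poles, located at the $q_i$. This function is bounded at infinity, because $D_vU_z\subset\Pol_{k+d}$ by \eqref{eq:omegaU}. So
\[
D_v=S_v+\sum_i\frac{r_i(v)}{\lambda-q_i},\qquad S_v\Pol_{k+d}\subset\Pol_{k+d},\qquad v\in V\oplus\fg.
\]
By Lemma \ref{lem:rank}(2), the functionals $r_i$ do not all vanish identically. We may assume that $r_1\neq0$.

Choose $u\in\Pol_{k+d}$ vanishing at all $q_i$ except $q_1$, with $u(q_1)\neq0$. Then $w=u/(\lambda-q_1)$ is not in $V$, and $D_vu\equiv r_1(v)w$ modulo $V$. In particular $r_1$ vanishes on $\fg$, so it is non-zero on $V$. By \eqref{eq:D},
\[
D_uv\equiv r_1(v)\,w\pmod V\qquad\text{for all }v\in V.
\]
So $D_u\notin\fg$ maps the hyperplane $\ker r_1$ into $V$. Then $V$ is of type I, a contradiction.

\medskip
\emph{Case 2: $U_z=\Pol_k$ is constant.} By Lemmas \ref{lem:base} and \ref{lem:Borel}, $\fk=\fu$ and $\fh$ is a Borel subalgebra. The form $\omega$ takes values in $\gl_2$, and its symbol is a bundle map
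\[
\beta\colon\AAA/\fu\cong\bigl((V/\Pol_k)\otimes L^{-1}\bigr)\oplus\OO^\epsilon\longrightarrow\sll_2\otimes\OO.
\]
It sends $\fh_z$ isomorphically onto a Borel subalgebra $\fb_z$. This defines a map $Z\to\PP^1$, and $\det\fh^*$ is pulled back from $\PP^1$. On the other hand, $\det\fh^*$ is a quotient of $\Lambda^2(\AAA/\fu)^*$, which is a sum of positive powers of $L$. So $\det\fh^*$ is ample. Hence $\dim Z=p=1$, and $\AAA/\fu$ has rank $3$.

The determinant of $\beta$ is now a section of $L^{3-\epsilon}$, and it vanishes at some $z$. At this point the image of $\beta$ is $\fb=\fb_z$. After a M\"obius transformation, $\fb=\langle\partial_t,t\partial_t\rangle$. If $\epsilon=1$, then $V\to\DD/\fg$ has rank $1$, contrary to Lemma \ref{lem:rank}. So $\fg=\C$. The kernel of $V\to\DD/\C$ is $K'=\Pol_k\oplus\C f$ for some $f$, and $V/K'\cong\fb$.

By \eqref{eq:D} we have $\fb K'\subset V$. On the plane $V/K'$ we can therefore define a symmetric bilinear map and an endomorphism by
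\[
B(v,w)=D_vw\bmod V,\qquad Sv=D_vf\bmod K'.
\]
Since $[D_v,D_w]\in\fb$, we get $B(v,Sw)-B(w,Sv)=[D_v,D_w]f\equiv0$. So $S$ is self-adjoint with respect to $B$.

If $S$ is not a scalar, take an eigenvalue $\sigma$, and non-zero vectors $v\in\operatorname{im}(S-\sigma)$ and $w\in\ker(S-\sigma)$. Then $B(v,w)=0$. So $D_v\notin\fg$ maps the hyperplane $K'+\C w$ into $V$, which is excluded.

If $S$ is a non-zero scalar, then $V=\Pol_k+\langle f,f',tf'\rangle$. This is type II(b) with $g=f^{(k)}$.

If $S=0$, then $\fb$ preserves $K'$, and the commutator $\partial_t$ kills the line $K'/\Pol_k$. So $K'=\Pol_{k+1}$. Choose $Y_1,Y_2\in\fs$ with $\omega(Y_1)=\partial_t$ and $\omega(Y_2)=t\partial_t+\kappa_0$. Then $[Y_1,Y_2]\equiv Y_1$ modulo $\fu$. The functions $f_i=\theta(Y_i)$ span $V$ modulo $K'$, and by \eqref{eq:bracket}
\[
f_2'-tf_1'-\kappa_0f_1\equiv f_1\pmod{\Pol_k}.
\]
Differentiating $k$ times and putting $g=f_1^{(k)}$, we find $f_2^{(k+1)}=tg'+(k+1+\kappa_0)g$. So $V$ is of type II(a), with $k+1$ in place of $k$.

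\medskip
It remains to exclude the possibility that $U_z$ is not polynomial. In that case $\dim\fh\leq1$, and so $\fk\neq\fu$ by Lemma \ref{lem:Borel}. By Lemma \ref{lem:rank}(3),
\begin{equation}\label{eq:count}
n-k-1=\dim\fh+p-\epsilon\geq2.
\end{equation}
Shrink $I$ so that at no point of $I$ do all elements of all the spaces $U_z$ vanish.

\medskip
\emph{Case 3: $U_z$ is not polynomial and $\fh=0$.} By \eqref{eq:count}, $p\geq2$. By Lemma \ref{lem:base}(2), the common zeros of the spaces $U_z$ contain no divisor in $Z\times I$. Since $\beta$ is holomorphic and vanishes on $\fs$, the vectors $\rho(v)-\beta(v)\partial_\lambda$, $v\in\AAA$, form a subbundle $\GG\subset T(Z\times I)$ of rank $p$.

The Wronskian of $U_z$ is a section of $\LL=\det\fu^*\otimes L^{-k}$. As $\det\fu\cong\det\fk$, property (P) for $\fk$ shows that $\LL$ is ample on $Z$. Near a general point of the zero divisor of the Wronskian, apply Lemma \ref{lem:local}. There $u_0\neq0$, so the Wronskian is a unit times a function of $t$, and $t$ is constant along $\GG$. Hence the divisor is tangent to $\GG$. Declaring the Wronskian to be parallel therefore defines a holomorphic connection on $\LL$ along $\GG$. Lemma \ref{lem:Bott} gives $p\leq1$, a contradiction.

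\medskip
\emph{Case 4: $U_z$ is not polynomial and $\dim\fh=1$.} For a local generator $h$ of $\fh$, let $h_0\in\DD$ be the operator $\omega(h)$, normalized by adding a constant so as to have trace zero on $U_z$. It is not nilpotent on $U_z$, by Lemma \ref{lem:elem}(3). So for some $j$ the trace $\tr h_0^j$ is non-zero at one point, and hence everywhere by (M).

The function $\beta(h)^j/\tr h_0^j$ is holomorphic on $Z\times I$, so it does not depend on $z$. After a change of the parameter, we can normalize $h$ globally so that $h_0$ has symbol $\partial_\lambda$. The characteristic polynomial of $h_0$ on $U_z$ then has constant coefficients. Writing $h_0=\mu_z\partial_\lambda\mu_z^{-1}$, we obtain
\[
U_z=\mu_zW,
\]
where $W$ is the solution space of a fixed linear ODE with constant coefficients, and is not polynomial. The eigenspaces of $h_0$ are lines of the form $\C\mu_ze^{a\lambda}$. So $\mu_z$ is holomorphic on $I$, and $\C\mu_z$ depends holomorphically on $z$.

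Let $F$ be the span of all $\mu_z$, and let $F_i(\lambda)\subset F$ consist of the functions vanishing to order at least $i$ at $\lambda$. By Lemma \ref{lem:base}(1), the image $\Gamma$ of the map $Z\to\PP F$ has positive dimension. It meets every hyperplane $\PP F_1(\lambda)$, so the zeros of $\mu_z(\lambda)$ form a divisor in $Z\times I$ which maps onto $I$. By Lemma \ref{lem:base}(2), $\dim Z=1$. Then \eqref{eq:count} gives $n=k+3$.

Let $(z,q)$ be a general point of a component of this divisor. By Lemma \ref{lem:base}(2), $\theta(Y)/\mu_z$ has a pole at $q$. By Lemma \ref{lem:rank}(1), the function $\mu_z\,(\theta(Y)/\mu_z)'=h_0\theta(Y)$ lies in $V$, and so is holomorphic. Hence $\mu_z$ has at least a double zero at $q$. In other words, for general $\lambda$,
\[
\emptyset\neq\Gamma\cap\PP F_1(\lambda)\subset\PP F_2(\lambda).
\]

The product $F_2(\lambda)W$ lies in $V_2(\lambda)$, which has dimension $k+1$. Since $W$ is not polynomial, Lemma \ref{lem:elem}(2) forces $\dim F_2(\lambda)=1$. So $\dim F=3$. The points $\PP F_2(\lambda)$ trace the plane curve $\Gamma$, and the lines $\PP F_1(\lambda)$ are its tangents. Thus a general tangent line meets $\Gamma$ only at the point of tangency, where the intersection multiplicity is $2$. So $\Gamma$ is a conic. Its dual is then a conic too, which means that $F=\mu\langle1,\zeta,\zeta^2\rangle$ for some functions $\mu,\zeta$.

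By Lemma \ref{lem:elem}(2), the subspace $\mu(W+\zeta W)\subset V$ has dimension at least $k+2=n-1$. Multiplication by $\zeta$ maps it into $V$, and $\zeta\notin\fg$. So $V$ is of type I. This contradiction completes the proof of Theorem \ref{thm:nec}, and with it the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
The rigidity statement also holds for real $C^\infty$ structures modeled on a real-analytic curve. The proof of Proposition \ref{prop:fg} applies to the complex algebra generated by the invariants of such a structure. If the structure is not flat, Section \ref{sec:min} then produces a non-flat holomorphic one. So for $n\geq16$ the complexified curve must be of type I or II.
\end{remark}

\begin{remark}
We do not know the least dimension in which Theorem \ref{thm:main} holds. Lie's classification has further groups in low dimensions. For instance, the orbits of a general plane curve under $\mathrm{PGL}(3)$, and under the contact action of $\mathrm{Sp}(4)$, are homogeneous isotrivial structures with $n=8$ and $n=10$.
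\end{remark}

\subsection{Algebraic curves.}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
Here $V=H^0(X,\LL)$ for a line bundle of degree $d$ on a compact curve $X$ of genus $\gamma$, and $n=d-\gamma+1\geq16$.

If $\gamma=0$, then $V$ is polynomial. If $\gamma=1$, then $\LL$ has a connection with a single simple pole, at a point $x$. The covariant derivative along a non-zero holomorphic vector field maps $H^0(X,\LL(-x))$ into $V$, but does not preserve $V$. In both cases $V$ is of type I.

Let $\gamma\geq2$. If $V$ contained a space $\mu\Pol_k(t)$ with $k\geq n-4$, then $t$ would be a rational function on $X$, of degree at least $2$. This would give $d\geq2(n-5)$, that is, $d\leq2\gamma+8$. So $V$ is neither polynomial nor of type II.

Suppose that $D\notin\fg$ maps a hyperplane $K\subset V$ into $V$. By Cramer's rule, $D$ is a rational differential operator on $\LL$, regular wherever $K$ separates $1$-jets. Since $d\geq2\gamma+3$, the space $V$ separates $2$-jets and the tangent lines of $X\subset\PP V^*$ are pairwise disjoint. So there is at most one point $x$ at which $K$ fails to separate $1$-jets. At $x$, the two lowest orders of vanishing in $K$ are $(0,2)$ or $(1,2)$, and the symbol of $D$ has at most a simple pole. But $TX(x)$ has negative degree, so the symbol is zero. By Lemma \ref{lem:elem}(2), $V$ is then polynomial, a contradiction. Thus $V$ is not of type I either, and it is rigid by Theorem \ref{thm:main}.
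\end{proof}

\end{document}
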